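\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Distribution of slice knots among prime alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n$ be the number of prime alternating knots with $n$ crossings. We prove that at most $a_n\exp(-n^{\delta})$ of them have square determinant, where $\delta>0$ is absolute and $n$ is large. In particular, slice knots have density zero among prime alternating knots. We also prove that they are not exponentially rare: at least $a_ne^{-o(n)}$ of these knots are ribbon. Both results rest on an alternating tangle that turns the connected sum of any two prime alternating knots into a concordant prime alternating knot with four more crossings.
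\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is smoothly (respectively, topologically) slice if it bounds a smooth (respectively, locally flat) disc in the $4$-ball. Ribbon knots are slice in both senses. By the Fox--Milnor condition \cite{FM}, the determinant of a knot that is slice in either sense is a perfect square.

Let $\mathcal A_n$ be the set of prime alternating knots with crossing number $n$, and let $a_n=|\mathcal A_n|$. Owens and Swenton \cite{OS} decided smooth sliceness for all but a few thousand of the more than $1.2$ billion prime alternating knots with at most $21$ crossings. Their algorithm finds ribbon discs for $662{,}903$ of them, fewer than one in a thousand. These data raise two questions. Does the proportion of slice knots in $\mathcal A_n$ tend to zero? If so, does it decay exponentially?

For the subfamily of two-bridge knots, smooth sliceness was classified by Lisca \cite{Li}, and the average four-genus was studied by Baader, Kjuchukova, Lewark, Misev and Ray \cite{BKLMR}. Sundberg and Thistlethwaite \cite{ST} found the growth rate of the number of prime alternating links, and Chapman \cite{Ch} proved pattern theorems for random knot diagrams. Pattern theorems show that a property is exponentially rare when a fixed subdiagram rules it out. They do not apply directly to sliceness, because one part of a diagram may cancel another in the concordance group. To our knowledge, neither question has been answered for $\mathcal A_n$.

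We show that the first answer is yes and the second is no.

\begin{theorem}\label{thm-upper}
There is an absolute constant $\delta>0$ such that, for all sufficiently large $n$ and every positive integer $D$,
\[
\#\{K\in\mathcal A_n: D\det K \text{ is a square}\}\le a_n\exp(-n^{\delta}).
\]
In particular, this bound holds for the number of topologically slice knots in $\mathcal A_n$.
\end{theorem}

\begin{theorem}\label{thm-lower}
Let $r_n$ be the number of ribbon knots in $\mathcal A_n$. Then the following limits exist and are equal:
\[
\lim_{n\to\infty}r_n^{1/n}=\lim_{n\to\infty}a_n^{1/n}.
\]
\end{theorem}

Kirby and Lickorish \cite{KL} proved that every knot is concordant to a prime knot. Our main tool is an alternating version of this fact, with exact control of the crossing number. Following Gordon \cite{Go}, we write $K\ge J$ if there is a smooth concordance from $J$ to $K$ with only births and saddles.

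\begin{theorem}\label{thm-sum}
Let $J_1,J_2$ be oriented prime alternating knots with $n_1,n_2$ crossings. There is a knot $K\in\mathcal A_{n_1+n_2+4}$ such that
\[
K\ge J_1\# J_2\qquad\text{and}\qquad \det K=9\det J_1\det J_2 .
\]
\end{theorem}

We add some remarks on these statements. A ribbon knot built from a diagram and its mirror image is determined by about half of its crossings, so such constructions cannot give Theorem \ref{thm-lower}. We use instead the commutativity of connected sums: many small summands can be listed in any order without changing the concordance class, while the prime knot that we build from them remembers the order. When $J_1$ and $J_2$ are trefoils, Theorem \ref{thm-sum} is visible in the tables, where $10_{99}$ is ribbon and $10_{98}$ is concordant to a granny knot; see \cite{Ka,Liv}. Our two bounds do not determine the exact order of $\log(a_n/r_n)$.

The proofs of Theorems \ref{thm-upper}, \ref{thm-lower} and \ref{thm-sum} are completed in Section \ref{sec-proofs}. Section \ref{sec-net} replaces knots by planar networks in a normal form for flypes, in the manner of \cite{ST}. Section \ref{sec-sum} introduces the tangle. Its Tait graph is a balanced Wheatstone bridge, so inserting it multiplies the determinant by a factor that we can prescribe. That a tangle can force a factor of the determinant was observed by Krebes \cite{Kr}. Section \ref{sec-count} shows that a typical knot contains $n^{\delta}$ such tangles, each with $O(\log n)$ crossings. It uses the double counting familiar from pattern theorems \cite{Ke,BGR,Ch}. We then test the determinant for squareness at many primes at once, in the spirit of the square sieve \cite{HB}, but with parities of valuations in place of quadratic characters. A theorem of Bourgain and Kontorovich \cite{BK} supplies the primes.

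As an application, we obtain the same two bounds in other concordance classes.

\begin{corollary}\label{cor}
Let $J$ be an alternating knot, not necessarily prime. Let $a_n(J)$ be the number of knots in $\mathcal A_n$ that, with some orientation, are concordant to $J$. In both the smooth and the topological category, as $n\to\infty$,
\[
e^{-o(n)}\le \frac{a_n(J)}{a_n}\le \exp(-n^{\delta}).
\]
\end{corollary}

\medskip
\noindent{\bf Notation}
\begin{itemize}
\item Knots are counted without orientation, up to ambient isotopy. Identifying mirror images or distinguishing orientations changes the counts by bounded factors.
\item For an oriented knot $J$, we write $-J$ for its reversed mirror image. The relation $\ge$ is transitive and is compatible with $\#$ and with $J\mapsto -J$. A knot is ribbon exactly when it is $\ge$ the unknot, and $J\#(-J)$ is always ribbon.
\item Graphs may have multiple edges. We write $\tau(G)$ for the number of spanning trees of $G$.
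\item We use the bounds $(m/k)^k\le\binom mk\le(em/k)^k$ for $1\le k\le m$.
\end{itemize}

\section{Alternating knots and planar networks}\label{sec-net}

\subsection{Background}
Shade the regions of a connected link diagram on $S^2$ in checkerboard fashion. The Tait graph has a vertex for each shaded region and a signed edge for each crossing. For an alternating diagram, we choose the shading that makes every edge positive. Reduced prime alternating diagrams then correspond to nonseparable plane graphs with at least two edges. Reflecting the graph turns the diagram over and preserves the link. Passing to the dual graph gives the mirror image.

We use the following standard results.

\begin{theorem}\label{standard}
\begin{enumerate}
\item[(i)] A reduced alternating diagram has the least possible number of crossings. A nontrivial knot with such a diagram is prime if and only if the diagram is prime.
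\item[(ii)] Two reduced prime alternating diagrams on $S^2$ of the same knot are related by flypes.
\item[(iii)] An alternating link with Tait graph $G$ has determinant $\tau(G)$. It is a knot if and only if $\tau(G)$ is odd.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is due to Kauffman, Murasugi and Thistlethwaite, and to Menasco; see \cite[Chapters 4 and 5]{Lick}. Part (ii) is the theorem of Menasco and Thistlethwaite \cite{MT}. For (iii), see \cite{BZ}.
\end{proof}

A \emph{network} $N$ is a connected plane graph in a disc, with an ordered pair of distinct vertices on the boundary, called its poles, satisfying the following condition: joining the poles by a \emph{root edge} outside the disc gives a nonseparable graph $\widehat N$. Networks are taken up to orientation-preserving homeomorphism. Let $c(N)$ be the number of edges of $\widehat N$, let $K(N)$ be the alternating link with Tait graph $\widehat N$, and put $\det N=\tau(\widehat N)$. By Tutte's count of rooted planar maps \cite{Tu}, at most $12^n$ networks have $c(N)=n$.

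Every network has exactly one of the following forms, and the expression is unique \cite{Tu,Wa}:
\begin{itemize}
\item a single edge;
\item a \emph{series} composition $N_1\cdots N_k$ of $k\ge2$ networks that are not series compositions;
\item a \emph{parallel} composition $N_1\parallel\dots\parallel N_k$, ordered from left to right, of $k\ge2$ networks that are not parallel compositions;
\item a \emph{polyhedral} network, obtained from a rooted simple $3$-connected plane graph, its skeleton, by deleting the root edge and substituting networks for the other edges.
\end{itemize}
We fix once and for all a direction for each edge of each skeleton, which specifies how the substitutions are made. Iterating the decomposition gives an ordered tree. Its \emph{nodes} are networks and its leaves are the edges of $N$. A subnetwork cut out by a disc that meets the rest of $\widehat N$ in two vertices is either a node or a union of consecutive children of a series or parallel node.

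\subsection{Normal forms}
Let $h$ be the reflection of a network that fixes its poles. Let $v$ be the reflection that exchanges the poles and preserves left and right. The group $V=\{1,h,v,hv\}$ acts on the corresponding tangles by rotations through $\pi$, and it permutes the four ends transitively. It preserves $K(N)$.

In terms of Tait graphs, a flype is one of the moves
\begin{equation}\label{flype}
e\cdot P\longleftrightarrow (hP)\cdot e,\qquad e\parallel P\longleftrightarrow (vP)\parallel e,
\end{equation}
where $e$ is an edge and $P$ is a subnetwork. Two networks are \emph{equivalent} if they are related by such moves inside the disc. The group $V$ acts on the equivalence classes. A network is \emph{normal} if, at every series or parallel node, the children that are leaves precede all other children.

\begin{lemma}\label{normal}
Each equivalence class contains exactly one normal network.
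\end{lemma}
\begin{proof}
For existence, move the leaves to the front by \eqref{flype}, working downwards from the top of the tree.

A flype preserves the type of a network. In the polyhedral case it also preserves the skeleton and the class of each child. In the series case, let $m$ be the number of children that are leaves, and let $N_1,\dots,N_k$ be the other children, in order. Let $m_i$ be the number of leaf children that follow $N_i$. Then $m$ and the sequence of classes
\begin{equation}\label{invariant}
\xi_i=[h^{m_i}N_i]\qquad(1\le i\le k)
\end{equation}
are invariant. Indeed, a flype inside $N_i$ preserves its class, and a flype that carries an edge across $N_i$ applies $h$ to it and changes $m_i$ by one. The parallel case is the same with $v$ in place of $h$.

In a normal network all $m_i$ vanish and all children are normal. Uniqueness follows by induction on the number of edges.
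\end{proof}

Let $\Omega_n$ be the set of normal networks $N$ with $c(N)=n$ and $\det N$ odd, and let $\omega_n=|\Omega_n|$.

\begin{proposition}\label{fibres}
The map $\Omega_n\to\mathcal A_n$, $N\mapsto K(N)$, is surjective, and each fibre has at most $8n^2$ elements.
\end{proposition}
\begin{proof}
The map is well defined and surjective by Theorem \ref{standard} and Lemma \ref{normal}.

Fix $K\in\mathcal A_n$ and the Tait graph $G$ of a reduced alternating diagram of $K$. If $K(N)=K$, then $\widehat N$ is obtained from $G$ by flypes, and its root comes from one of the $n$ edges $f$ of $G$. It suffices to show that each $f$ leads to at most $8n$ classes.

We follow the network complementary to $f$ through the flypes. Carrying an edge $e$ across $P$ gives the same graph, up to a reflection of $S^2$, as carrying it across the complement of $e\cup P$. So a flype with $e\ne f$ changes the class only by an element of $V$. A flype with $e=f$ does the same, unless the network is a series or parallel composition. This settles the polyhedral case.

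In the series case, a flype with $e=f$ is, up to $V$, a power of the following move: apply $h$ to the first child and put it last. If every child is a leaf, there is only one class. Otherwise, extend \eqref{invariant} to all $i\in\mathbb Z$ by $\xi_{i+k}=h^{m+1}\xi_i$. The move replaces $(\xi_i)$ by $(h\xi_i)$ if the first child is a leaf, and by $(\xi_{i+1})$ if it is not. The reflections $h$ and $v$ replace it by $(h\xi_i)$ and $(h^mv\,\xi_{k+1-i})$, respectively. Hence every sequence that arises has the form $(\gamma\xi_{j\pm i})_i$ with $\gamma\in V$ and $0\le j<k$. There are at most $8k\le 8n$ such sequences, and each determines the class. The parallel case is symmetric.
\end{proof}

\section{A prime substitute for the connected sum}\label{sec-sum}

Draw the complete graph on four vertices as a wheel with hub $o$ and rim vertices $p_1,p_2,p_3$. For networks $X$ and $Y$, let $G(X,Y)$ be obtained by the following substitutions:
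\[
\begin{array}{c|c|c|c|c|c}
op_1&p_1p_2&op_2&p_2p_3&op_3&p_3p_1\\ \hline
\text{two parallel edges}&X&\text{one edge}&\text{two edges in series}&Y&\text{one edge}
\end{array}
\]
This graph is nonseparable and has $c(X)+c(Y)+4$ edges. Inserting $X$ or $Y$ in another position replaces it by an image under $V$, so the next two statements hold for every choice of position.

\begin{lemma}\label{det}
We have $\tau(G(X,Y))=9\det X\det Y$.
\end{lemma}
\begin{proof}
Let $\phi(X)$ be the number of spanning forests of $X$ with two components, one containing each pole. Put $x=\tau(X)/\phi(X)$, so that $\det X=\phi(X)(1+x)$. Define $y$ from $Y$ in the same way. The pair $(\tau,\phi)$ equals $(2,1)$ for two parallel edges and $(1,2)$ for two edges in series. The weighted matrix-tree theorem gives
\[
\tau(G(X,Y))=2\phi(X)\phi(Y)
\det\begin{pmatrix}3+x&-x&-1\\-x&\frac32+x&-\frac12\\-1&-\frac12&\frac32+y\end{pmatrix}.
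\]
The last determinant is $\frac92(1+x)(\frac32+y)-\frac94(1+x)=\frac92(1+x)(1+y)$.
\end{proof}

The next proof ends with the band move that cancels two opposite twist regions, familiar from the symmetric unions of Kinoshita and Terasaka \cite{KT}.

\begin{proposition}\label{ribbon}
Suppose that $K(X)$ and $K(Y)$ are knots. Then the alternating link $K$ with Tait graph $G(X,Y)$ is a knot, and $K\ge K(X)\#K(Y)$ for some orientations of the summands. Either relative orientation can be obtained by replacing $Y$ by $\gamma Y$ for a suitable $\gamma\in V$.
\end{proposition}
\begin{proof}
By Lemma \ref{det}, $K$ is a knot.

Let $a=\sigma_1$ and $b=\sigma_2$ be the generators of the braid group on three strands, with words read from top to bottom. For a tangle $T$ with two top ends and two bottom ends, let $T_i$ denote $T$ placed on strands $i$ and $i+1$. In the closure of a word, shade the region to the left of strand $1$ and the regions between strands $2$ and $3$. Then $a^{\pm1}$ is a spoke of the Tait graph and $b^{\pm1}$ is a rim edge. We take the convention in which $a$ and $b^{-1}$ are positive edges.

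Let $P$ be the tangle of $X$, with its poles at the top and bottom. Let $Q$ be the tangle of $Y$, with its poles at the left and right. Then $K$ is the closure of
\begin{equation}\label{word}
a^2\,P_2\,a\,b^{-2}\,Q_1\,b^{-1}.
\end{equation}
Sliding $P$ past one strand gives $P_2\,ab=ab\,P_1$. So \eqref{word} is isotopic to $a^3b\,P_1\,b^{-3}Q_1b^{-1}$. Permute this word cyclically and use the relation $b^{-1}a^3b=ab^3a^{-1}$. We find that $K$ is the closure of
\begin{equation}\label{word2}
b^3\,(a^{-1}P_1)\,b^{-3}\,(Q_1a).
\end{equation}

In the signed Tait graph of \eqref{word2}, the factors $b^3$ and $b^{-3}$ are paths $q,u_1,u_2,q'$ and $q,w_1,w_2,q'$ of opposite signs. Together they bound the face to the right of strand $3$. Identify $u_1$ with $w_1$ across this face. On the link, this is a band move. Three Reidemeister moves of type II now apply in turn.
\begin{enumerate}
\item[(1)] Delete the two parallel edges from $q$ to $u_1=w_1$.
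\item[(2)] Contract the two remaining edges at $u_1=w_1$, which identifies $u_2$ with $w_2$.
\item[(3)] Delete the two parallel edges from $u_2=w_2$ to $q'$.
\end{enumerate}
Both paths have disappeared, leaving an isolated vertex, which represents a split unknot. The rest of the diagram is the closure $J$ of
\[
E_2\,(a^{-1}P_1)\,E_2\,(Q_1a),
\]
where $E$ is the crossingless tangle that joins its two top ends and joins its two bottom ends.

Write $\sigma$ for the generator of the braid group on two strands. In the last diagram, the two factors $E_2$ close up the right-hand ends of $\sigma^{-1}P$, and also those of $Q\sigma$. So $J$ is a connected sum, along strand $1$, of the closures of these two tangles. These closures have Tait graphs $\widehat X$ and $\widehat Y$. Thus $J=K(X)\#K(Y)$. Since $K$ arises from $J$ by adding a split unknot and joining it to $J$ with one band, we have $K\ge J$.

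Finally, orient $J$ downwards along strand $1$. This orients $K(X)$ independently of $Y$, and it orients $K(Y)$ so that the top left end of $Q$ is incoming. For either orientation of $K(Y)$, some end of $Q$ is incoming, and an element of $V$ moves that end to the top left. This proves the last assertion.
\end{proof}

We derive two polyhedral networks from $G(X,Y)$. In each we fix an order of the poles and make the substitutions in the directions fixed in Section \ref{sec-net}.
\begin{itemize}
\item The network $X*Y$ is obtained by taking $p_3p_1$ as the root edge.
\item The network $W(Y)$ is obtained by removing $X$ and taking $p_1,p_2$ as the poles. It has $c(Y)+5$ edges.
\end{itemize}
Both are normal if $X$ and $Y$ are normal. By uniqueness of the decomposition and Lemma \ref{det}, we have an injection
\begin{equation}\label{inject}
\Omega_m\times\Omega_n\hookrightarrow\Omega_{m+n+4},\qquad (X,Y)\mapsto X*Y.
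\end{equation}
Now let $N'$ be obtained from a network $N$ by substituting $W(Y)$ for an edge $f$. Then $\widehat{N'}$ has the form $G(X,Y)$ with $X=\widehat N-f$, so
\begin{equation}\label{mult}
\det N'=9\det Y\det N .
\end{equation}

\section{Counting networks with prescribed nodes}\label{sec-count}

\subsection{The growth rate}
We have $1\le\omega_n\le12^n$ for $n\ge3$, and $\omega_{m+n+4}\ge\omega_m\omega_n$ by \eqref{inject}. Fekete's lemma and Proposition \ref{fibres} give
\begin{equation}\label{mu}
\mu:=\sup_{s\ge3}\omega_s^{1/(s+4)}=\lim_{n\to\infty}\omega_n^{1/n}=\lim_{n\to\infty}a_n^{1/n}.
\end{equation}
The two trefoils give $\omega_3=2$, so $\mu>1$.

\subsection{Small bridges}
Call $W(Y)$ a \emph{bridge} if $Y$ is normal, has odd determinant and has no polyhedral node. An \emph{occurrence} of a bridge in $N$ is a node of $N$ equal to it. A bridge is polyhedral and has no other polyhedral node. Hence distinct occurrences have disjoint edge sets, and replacing one occurrence by another bridge neither creates nor destroys any other occurrence. This replacement preserves normality. By \eqref{mult}, it also keeps the determinant odd.

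Fix $Z_3\in\Omega_3$ and $Z_4\in\Omega_4$, and put $U'=W(Z_3)$ and $U=W(Z_4)$. These are bridges with $8$ and $9$ edges.

\begin{proposition}\label{small}
There are constants $\beta,\kappa\in(0,1)$ such that, for all sufficiently large $n$, at most $e^{-\kappa n}\omega_n$ networks in $\Omega_n$ have fewer than $\beta n$ occurrences of $U$.
\end{proposition}
\begin{proof}
Call a leaf of a normal network a \emph{site} if it is a child of a polyhedral node, or the last leaf child of a series or parallel node. A normal network with $j$ sites is obtained from a network with $j$ edges by replacing each edge by a path or by a bundle of parallel edges. So the number of $N\in\Omega_n$ with fewer than $\alpha n$ sites is at most
\[
\sum_{j<\alpha n}12^{j+1}\,2^j\binom nj .
\]
Since $\mu>1$, we can fix $\alpha\in(0,1)$ so that this is at most $\mu^{n/2}$ for large $n$.

Put $\beta=\alpha/(32\mu^8)$ and $t=\lceil\beta n\rceil$. Let $B$ be the set of $N\in\Omega_n$ with at least $\alpha n$ sites and fewer than $\beta n$ occurrences of $U$. Given $N\in B$, choose $t$ sites and substitute $U$ for each. The result is normal by the definition of a site, so it lies in $\Omega_{n+8t}$ by \eqref{mult}. It has at most $2t$ occurrences of $U$. We recover $N$ and the chosen sites by specifying which occurrences were inserted. Therefore, for large $n$,
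\[
|B|\Bigl(\frac{\alpha}{2\beta}\Bigr)^t\le |B|\binom{\lceil\alpha n\rceil}{t}\le4^t\omega_{n+8t}=(4\mu^8)^t\,\omega_n\,e^{o(n)},
\]
by \eqref{mu}. Hence $|B|\le4^{-t}e^{o(n)}\omega_n$, and the proposition follows.
\end{proof}

\subsection{Bridges of logarithmic size}
We need many bridges of the same size whose determinants are independent modulo squares.

\begin{theorem}\label{zaremba}
All but $o(y)$ of the positive integers $m\le y$ are denominators of a reduced fraction in $(0,1)$ whose partial quotients are at most $50$.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.2]{BK}.
\end{proof}

\begin{lemma}\label{family}
There is an absolute constant $C$ with the following property. For all sufficiently large $y$, with $R=\lfloor y^{1/3}\rfloor$, there are an integer $5\le s\le C\log y$ and networks $Y_1,\dots,Y_R\in\Omega_s$ without polyhedral nodes, such that no nonempty subproduct of $\det Y_1,\dots,\det Y_R$ is a square.
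\end{lemma}
\begin{proof}
By Mertens' theorem, $(\frac12\log2+o(1))y$ odd integers $m\le y$ have a prime factor $\ell>\sqrt y$. Such a factor is unique and divides $m$ exactly once. For large $y$, at least $y/4$ of these integers satisfy the conclusion of Theorem \ref{zaremba}. Each $\ell$ divides at most $\sqrt y$ of them. So we can choose at least $\sqrt y/4$ of them with distinct primes $\ell$, and then no nonempty subproduct is a square.

The continued fraction attached to each chosen $m$ has length $O(\log y)$. It defines a two-bridge knot of determinant $m$ with $O(\log y)$ crossings. The standard alternating diagram of this knot has a series-parallel Tait graph, which gives a normal network without polyhedral nodes. By the pigeonhole principle, at least $R$ of these networks have the same size $s$. As $R$ is large, $s\ge5$.
\end{proof}

Fix $\theta>0$ such that
\begin{equation}\label{theta}
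\theta\bigl(1+C\log(2e/\beta)\bigr)\le\tfrac12 .
\end{equation}
For large $n$, apply Lemma \ref{family} with $y=n^{\theta}$, and put
\[
\mathcal W=\{W(Y_1),\dots,W(Y_R)\},\qquad M=\lfloor R/32\rfloor .
\]
Each member of $\mathcal W$ has $s+5$ edges.

\begin{proposition}\label{large}
For all sufficiently large $n$, at most $(e^{-\kappa n}+2^{-M})\omega_n$ networks in $\Omega_n$ have fewer than $M$ occurrences of members of $\mathcal W$.
\end{proposition}
\begin{proof}
By Proposition \ref{small}, it suffices to bound the set $B'$ of such networks with at least $\beta n$ occurrences of $U$. Put $k=M(s-4)$. For large $n$ we have $M,k\le\beta n/2$.

Given $N\in B'$, replace $M$ occurrences of $U$ by $W(Y_1)$, and replace $k$ other occurrences of $U$ by $U'$. The first step adds $k$ edges and the second removes $k$ edges, so the result lies in $\Omega_n$. The number of choices is at least
\[
\Bigl(\frac{\beta n}{M}\Bigr)^M\Bigl(\frac{\beta n}{2k}\Bigr)^k .
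\]
The result has at most $2M$ occurrences of $W(Y_1)$ and at most $n$ occurrences of $U'$. So it arises in at most $4^M(en/k)^k$ ways. Since $M\le y$ and $s\le C\log y$, condition \eqref{theta} gives
\[
\frac{|B'|}{\omega_n}\le\Bigl(\frac{4M}{\beta n}\Bigl(\frac{2e}{\beta}\Bigr)^{s}\Bigr)^M\le\Bigl(\frac{4}{\beta\sqrt n}\Bigr)^M\le2^{-M}. \qedhere
\]
\end{proof}

\section{Proofs of the theorems and the corollary}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-upper}}
Consider the networks in $\Omega_n$ with at least $M$ occurrences of members of $\mathcal W$. In each, take the first $M$ such occurrences in the depth-first order of the tree. Replacing them by arbitrary members of $\mathcal W$ gives another network in $\Omega_n$, whose first $M$ occurrences are in the same positions. These networks therefore fall into disjoint families of size $R^M$, indexed by sequences $(j_1,\dots,j_M)\in\{1,\dots,R\}^M$. By \eqref{mult}, the determinant on one family is
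\[
D_0\prod_{i=1}^M\det Y_{j_i},
\]
where $D_0$ depends only on the family.

Fix a family in which $D\det N$ is a square for at least one $N$. By Lemma \ref{family}, this condition determines the set $I$ of indices that appear an odd number of times in the sequence. Clearly $|I|\le M$.

Call a position $i$ \emph{old} if $j_i\in I\cup\{j_1,\dots,j_{i-1}\}$. Suppose that $D\det N$ is a square. A position that is not old is then the first appearance of an index that appears again, and the second appearance is old. So at least $M/2$ positions are old.

In a uniformly random sequence, each position is old with probability at most $2M/R\le1/16$, conditionally on the earlier entries. Summing over the possible sets of old positions, we see that $D\det N$ is a square for a proportion at most $2^M16^{-M/2}=2^{-M}$ of the family.

Together with Propositions \ref{large} and \ref{fibres}, this gives
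\[
\#\{K\in\mathcal A_n: D\det K\text{ is a square}\}\le(e^{-\kappa n}+2^{1-M})\,\omega_n\le8n^2(e^{-\kappa n}+2^{1-M})\,a_n .
\]
Since $M\sim n^{\theta/3}/32$, the theorem holds with $\delta=\theta/4$. Taking $D=1$ gives the assertion on slice knots. \qed

\subsection{Proof of Theorem \ref{thm-lower}}
Let $\rho_n$ be the number of $N\in\Omega_n$ such that $K(N)$ is ribbon. By Proposition \ref{fibres}, $r_n\le\rho_n\le8n^2r_n$. By \eqref{inject} and Proposition \ref{ribbon},
\[
\rho_{m+n+4}\ge\rho_m\rho_n .
\]
The prime alternating knots $6_1$ and $9_{27}$ are ribbon \cite[Appendix F]{Ka}. Since $6+4$ and $9+4$ are coprime, $\rho_n\ge1$ for all large $n$. Fekete's lemma now shows that
\[
\lambda=\lim_{n\to\infty}\rho_n^{1/n}=\lim_{n\to\infty}r_n^{1/n}
\]
exists. Clearly $\lambda\le\mu$.

Fix $s\ge3$. For $X_1,\dots,X_m\in\Omega_s$, form
\[
Z=(\cdots((X_1*X_2)*X_3)\cdots)*X_m\in\Omega_{m(s+4)-4}.
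\]
These $\omega_s^m$ networks are distinct by \eqref{inject}. Orient each $K(Z)$. By Proposition \ref{ribbon}, $K(Z)\ge K(X_1)\#\cdots\#K(X_m)$ for some orientations of the summands. This sum depends only on the multiplicities of at most $2\omega_s$ oriented knots. Hence there are an oriented knot $J$ and a set $\mathcal Z$ of these networks such that
\[
|\mathcal Z|\ge\frac{\omega_s^m}{(m+1)^{2\omega_s}},\qquad K(Z)\ge J\quad\text{for all }Z\in\mathcal Z .
\]

Let $Z,Z'\in\mathcal Z$, and let $Z'^{\dagger}$ be the network dual to $Z'$, so that $K(Z'^{\dagger})$ is the mirror image of $K(Z')$. By Proposition \ref{ribbon}, there is $\gamma\in V$ such that
\[
K(Z*\gamma Z'^{\dagger})\ge K(Z)\#(-K(Z'))\ge J\#(-J).
\]
So this knot is ribbon. Let $Z''$ be the normal form of $\gamma Z'^{\dagger}$. Then $Z*Z''$ represents the same knot and lies in $\Omega_{2m(s+4)-4}$.

The network $Z*Z''$ determines $Z$ and $Z''$. Duality and $V$ both respect equivalence, so $Z''$ and $\gamma$ determine $Z'$ by Lemma \ref{normal}. It follows that
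\[
\rho_{2m(s+4)-4}\ge\frac{|\mathcal Z|^2}{4}\ge\frac{\omega_s^{2m}}{4(m+1)^{4\omega_s}} .
\]
Letting $m\to\infty$ gives $\lambda\ge\omega_s^{1/(s+4)}$. This holds for every $s\ge3$, so $\lambda\ge\mu$ by \eqref{mu}. \qed

\subsection{Proof of Theorem \ref{thm-sum} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-sum}]
Choose $X\in\Omega_{n_1}$ and $Y\in\Omega_{n_2}$ representing $J_1$ and $J_2$. By Proposition \ref{ribbon}, some $\gamma\in V$ gives $K:=K(X*\gamma Y)\ge J_1\#J_2$. The Tait graph of $K$ is nonseparable with $n_1+n_2+4$ edges, so $K\in\mathcal A_{n_1+n_2+4}$ by Theorem \ref{standard}. Its determinant is given by Lemma \ref{det}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $K$ is topologically concordant to $J$, then $\det J\det K=\det(K\#(-J))$ is a square. So Theorem \ref{thm-upper} with $D=\det J$ gives the upper bound.

If $J$ is trivial, the lower bound is Theorem \ref{thm-lower}. Otherwise, the prime summands of $J$ are alternating by Theorem \ref{standard}(i). Repeated use of Theorem \ref{thm-sum} gives an integer $k$ and a network $X\in\Omega_k$ with $K(X)\ge J$. If $Y\in\Omega_{n-k-4}$ represents a ribbon knot, then $K(X*Y)$, suitably oriented, is smoothly concordant to $J$. By \eqref{inject}, Proposition \ref{fibres} and Theorem \ref{thm-lower},
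\[
a_n(J)\ge\frac{\rho_{n-k-4}}{8n^2}=a_ne^{-o(n)}. \qedhere
\]
\end{proof}

\section{Final remarks}

\subsection{The rate of decay}
We have shown that $n^{\delta}\le\log(a_n/r_n)=o(n)$, and the same bounds hold for slice knots in either category. Our value of $\delta$ is small, since the bridges in $\mathcal W$ come from a sparse family of two-bridge knots. We do not know whether $\log(a_n/r_n)=n^{1-o(1)}$.

\subsection{Comparison with the tables}
The proof of Theorem \ref{thm-lower} approaches the rate $\mu$ only when $s$ is large and the number of summands is far larger than $s$. The knots involved have many more crossings than those in \cite{OS}. The theorem is therefore compatible with a decay that looks exponential throughout the tabulated range.

\end{document}
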